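\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TT}{\T\times\T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\XG}{X_{\operatorname{Gal}}}
\newcommand{\XA}{X_{\operatorname{Gal}}^{\operatorname{Aff}}}
\newcommand{\pitil}{\tilde{\Pi}_1}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\sg}[1]{\langle #1\rangle}

\begin{document}

\title[The Galois cover of $\TT$]{The fundamental group of the Galois
cover of $\TT$ is nilpotent of class two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\T$ be a smooth plane cubic, and embed $\TT$ in $\CP^8$ by the
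Segre map. Amram, Teicher and Vishne concluded from a computer assisted
calculation that the Galois cover of a generic projection of this
surface has a nilpotent fundamental group, of class $3$. We give a short
geometric proof of nilpotency, which needs no presentation of the group.
It shows that the class is exactly $2$, so their value of the class has
to be corrected.
\end{abstract}

\maketitle

\section{Introduction}

A generic projection $f\colon X\to\CP^2$ of a surface of degree $n$
determines a second surface, the Galois cover $\XG\subset X^n$, whose
points are the ordered fibres of $f$. Its fundamental group has been
studied since the work of Moishezon and Teicher \cite{MT}, by means of
the exact sequence
\begin{equation}\label{seq}
1\longrightarrow\pi_1(\XG)\longrightarrow\pitil\longrightarrow S_n
\longrightarrow 1 .
\end{equation}
Here $\pitil$ is the fundamental group of the complement of the branch
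curve, modulo the squares of the meridians.

We consider $X=\TT\subset\CP^2\times\CP^2\subset\CP^8$, where $\T$ is a
smooth plane cubic, so that $n=18$. The main theorem of Amram, Teicher
and Vishne \cite[Theorem 5.12]{ATV} says that $\pi_1(\XG)$ is nilpotent
of class $3$. Their proof starts from a presentation with $54$ generators
and about $1700$ relations, obtained by degeneration and braid monodromy,
and reduces it by hand and by computer. We know of no other proof of
nilpotency.

The closest general result is due to Liedtke \cite{Li}. For sufficiently
ample embeddings of any surface, he describes a \emph{quotient} of the
fundamental group of the affine Galois cover as a central extension of a
subgroup of $\pi_1(X^{\operatorname{Aff}})^n$. He leaves open whether
this quotient is the whole group, so his result gives no upper bound on
the class. A central extension of a subgroup of an $n$-fold product also
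appears in \cite{ATV}, and these two papers suggested the form of our
Proposition~\ref{central}. To prove it we let the projection vary, using
a lemma of Nori \cite{No} and the lifted monodromy of Shimada \cite{Sh}.

Our result is that $\pi_1(\XG)$ is \emph{nilpotent of class exactly $2$}
(Theorem~\ref{main}). This proves and strengthens the theorem of
\cite{ATV} if ``class $3$'' is read as an upper bound. However,
\cite{ATV} also asserts that the class is not smaller than $3$, and
\emph{that assertion is false}. Remark~\ref{error} shows, independently
of our main argument, that the group computed there cannot be the right
one, because its abelianization is too small. We do not give a corrected
presentation.

\section{Overview of the proof}\label{overview}

Let $L=\mathcal O_X(1)$ and $V=H^0(X,L)$, so $\dim V=9$. By the
\emph{cubics} of $X$ we mean the curves $\{p\}\times\T$ and
$\T\times\{p\}$. Let $B\subset V^3$ be the set of triples $b=(s,t,u)$
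without a common zero. Each one gives a finite flat map
$f_b=(s:t:u)\colon X\to\CP^2$ of degree $n=18$, whose fibre over
$o=(0:0:1)$ is the scheme $s=t=0$. Let $S_b$ be the push-forward of the
ramification divisor; it has degree $3L^2=54$. The multiplicity of a
component of $S_b$ is $n$ minus the number of points above its general
point. Thus $S_b$ is reduced if and only if only finitely many fibres have
at most $n-2$ points. Put
\[
Y_b=\{(x_1,\dots,x_n)\in X^n:\ \text{the cycle } x_1+\dots+x_n
\text{ is a fibre of } f_b\}.
\]
This depends only on the net spanned by $s,t,u$.

We recall what a generic projection looks like \cite[Theorem 1.1]{CF}.
For $b$ in a dense $\GL_3$-invariant Zariski open set $B^0\subset B$, the
ramification curve is smooth, and $S_b$ is reduced and irreducible with
only nodes and cusps. The multiple points of a fibre are one double point
over a smooth point of $S_b$, two double points over a node, and one
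triple point over a cusp. In local coordinates $f_b$ is
$(v,w)\mapsto(v,w^2)$ at a double point and $(v,w)\mapsto(v,w^3+vw)$ at a
triple point, so $Y_b$ is smooth. The monodromy group of $f_b$ is
transitive and generated by transpositions, hence equal to $S_n$, so
$Y_b$ is connected. It is the Galois cover of $f_b$. After shrinking
$B^0$ invariantly, the $Y_b$ form a fibre bundle over $B^0$.

For $b\in B^0$ and $y\in Y_b$, let $\pitil(b,y)$ be the group of pairs
$(\sigma,\alpha)$, where $\sigma\in S_n$ and $\alpha$ is a homotopy class
of paths in $Y_b$ from $y$ to $\sigma y$, with the product
\[
(\sigma,\alpha)(\sigma',\alpha')=(\sigma\sigma',\alpha\cdot\sigma\alpha').
\]
This is the group in (\ref{seq}), described so that $y$ may be a
ramification point. If $y$ is unramified, lifting loops gives a
homomorphism $\pi_1(\CP^2-S_b)\to\pitil(b,y)$. It is onto, since paths
can be moved off the ramification curves. If instead $x_1=x_2$ is the
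only coincidence among the coordinates of $y$, we have the element
\[
\tau=\bigl((1\,2),\ \text{constant path}\bigr)\in\pitil(b,y),
\]
which corresponds to a meridian of $S_b$. As $S_b$ is irreducible,
\emph{the conjugates of $\tau$ generate $\pitil(b,y)$}.

Fix $b_0=(s_0,t_0,u_0)\in B^0$ such that the line at infinity is
transversal to $S=S_{b_0}$. Write $f=f_{b_0}$ and $\XG=Y_{b_0}$, and let
$\XA\subset\XG$ be the part where $u_0(x_i)\ne0$. Let $L^\times$ be the
total space of $L$ minus the zero section, and let $H=\pi_1(L^\times)$, a
Heisenberg group. The $S_n$-equivariant map
\[
r\colon\XA\to(L^\times)^n,\qquad
r(x_1,\dots,x_n)=(u_0(x_1),\dots,u_0(x_n)),
\]
induces a homomorphism $\rho\colon\pi_1(\XA)\to H^n$.

The idea of the proof is as follows. If the projection is allowed to move,
a loop in $\ker\rho$ can be deformed into the locus $x_1=x_2$
(Section~\ref{loops}). The deformation does not change the action of the
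loop on $\pitil$ (Section~\ref{monodromy}), and a loop in this locus
obviously fixes $\tau$. So the image of $\ker\rho$ in $\pitil$ is
central. The three subgroups lemma then gives the class
(Section~\ref{final}).

We use three standard facts about fundamental groups.
\begin{enumerate}
\item[$(F_1)$] If $Z$ is a proper closed analytic subset of a connected
complex manifold $A$, then $\pi_1(A-Z)\to\pi_1(A)$ is onto. Its kernel is
normally generated by small loops around general points of the
codimension one components of $Z$.
\item[$(F_2)$] (Zariski; see \cite[Chapter 4]{Di}.) If
$Z\subsetneq\C^k$ is Zariski closed and $\ell$ is a general affine line,
then $\pi_1(\ell-Z)\to\pi_1(\C^k-Z)$ is onto. The same holds for a reduced
curve in $\CP^2$ and any line transversal to it.
\item[$(F_3)$] (Nori \cite[Lemma 1.5]{No}.) Let $U\to M$ be a smooth
morphism of smooth irreducible quasi-projective varieties. Suppose that
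the general fibre is connected, and that the fibres are non-empty outside
a set of codimension at least $2$. Then the kernel of
$\pi_1(U)\to\pi_1(M)$ is the image of the fundamental group of a general
fibre.
\end{enumerate}

\section{The monodromy of $\pitil$}\label{monodromy}

\subsection{Degenerate projections}

Our deformations will pass through projections which are not generic. We
first check that these are mild.

\begin{lem}\label{reduced}
The set of $b\in B$ for which $S_b$ is not reduced has codimension at
least $2$.
\end{lem}

\begin{proof}
Suppose a member of $|L|$ contains $2C$, where $C$ is irreducible and is
not one of the cubics. Since $L$ has degree $3$ on each cubic, $C$ meets
each cubic once. Then $C\cong\T$, $C^2=0$ and $L\cdot C=6$. This gives
$(L-2C)^2=-6$, which is impossible for an effective divisor on an abelian
surface. The sections vanishing doubly on a given cubic form a vector
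space of dimension $3$. So the non-reduced members of $|L|\cong\CP^8$
form a family of dimension $1+2=3$.

Let $W\subset V$ be a general subspace of dimension $4$, defining a finite
map $g\colon X\to\CP^3$. Since $3+3<8$, the pull-back of every plane is
reduced. The base point free nets in $W$ correspond to the points
$q\in\CP^3-g(X)$, and the fibres of such a net are the preimages of the
lines through $q$. Call a line \emph{special} if its preimage has at most
$n-2$ points. A general $q$ gives a generic projection, so it lies on
finitely many special lines. Recall that the lines on an irreducible
surface form a family of dimension at most $2$, with equality only for a
plane. A family of lines of dimension $3$ therefore sweeps out $\CP^3$,
with infinitely many lines through a general point. Hence the special
lines form a family of dimension at most $2$.

If the lemma fails, the nets with non-reduced branch divisor contain a
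dense open subset of a hypersurface of $\Gr(3,V)$. Every hypersurface of
a Grassmannian is ample, so by Kleiman's transversality theorem this open
subset meets $\Gr(3,W)=\CP^3$ in dimension $2$. We obtain an irreducible
surface $Q\subset\CP^3$ whose general point lies on infinitely many
special lines. The pairs $(q,l)$ with $l$ special and $q\in Q\cap l$ form
a set of dimension at least $3$, while those with $l\not\subset Q$ form a
set of dimension at most $2$. So $Q$ contains a two dimensional family of
special lines. Thus $Q$ is a plane whose general line is special. This
contradicts Bertini's theorem on the reduced curve $g^*Q$.
\end{proof}

\begin{cor}\label{codim3}
The set of $b\in B-B^0$ for which $f_b^{-1}(o)$ has at most $n-2$ points
has codimension at least $3$ in $B$.
\end{cor}

\begin{proof}
As $b$ runs over the bases of a fixed net, $f_b^{-1}(o)$ runs over all
the fibres of the net. So the condition on $f_b^{-1}(o)$ has codimension
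at least $2$ among these bases if the branch divisor is reduced, and at
least $1$ otherwise. The non-generic nets of these two kinds have
codimension at least $1$ and $2$, respectively.
\end{proof}

\subsection{Marking two points of a fibre}

Let $P$ be the blow-up of $X\times X$ along the diagonal. A point
$\xi\in P$ gives an ordered pair $(x_1,x_2)$ and a subscheme of length
two of $X$, also denoted by $\xi$. Let $V_\xi\subset V$ be the
$7$-dimensional space of sections vanishing on it. Define
\begin{align*}
M&=\{(\xi,u)\in P\times V:\ u(x_1)\neq0,\ u(x_2)\ne0\},\\
A&=\{(\xi,s,t,u):\ (\xi,u)\in M,\ \ s,t\in V_\xi\}.
\end{align*}
Then $A$ is a vector bundle over $M$, and $\dim A=27=\dim B$. Let
$D\subset A$ be the smooth irreducible divisor $x_1=x_2$. A triple
$b\in B$ leaves only finitely many choices for $\xi$, unless $x_1=x_2$
and $ds=dt=0$ at this point. Hence:
\begin{enumerate}
\item[$(*)$] outside a subset of codimension $3$ in $A$, the projection
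$A\to V^3$ has finite fibres over $B$.
\end{enumerate}

At a point of $A$ with $b=(s,t,u)\in B$, write the cycle $s=t=0$ as
$x_1+x_2+x_3+\dots+x_n$. Let $U\subset A$ be the Zariski open set where
$b\in B$ and $x_3,\dots,x_n$ are distinct from each other; they are
allowed to equal $x_1$ or $x_2$. The orderings of $x_3,\dots,x_n$ form a
finite unramified covering $E\to U$. A point of $E$ determines a pair
$(b,y)$ with $y=(x_1,\dots,x_n)\in Y_b$.

\subsection{Extending the monodromy}

Let $E^0$ be the part of $E$ over $B^0$. Since the $Y_b$ form a fibre
bundle, the groups $\pitil(b,y)$ form a local system on $E^0$.

\begin{prop}\label{extend}
Two based loops in $E^0$ which are homotopic in $E$ induce the same
automorphism of $\pitil(b,y)$.
\end{prop}

\begin{proof}
By $(F_1)$ it suffices to show that the monodromy is trivial near a general
point $e$ of a codimension one component of $E-E^0$. By $(*)$, this
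component dominates a codimension one component of $B-B^0$, which is
$\GL_3$-invariant. So at $e$ the curve $S_b$ is reduced, by
Lemma~\ref{reduced}. By invariance, a line $\ell$ through $o$, fixed in
advance, meets it in $54$ distinct points, all different from $o$. The
groups $\pi_1(\ell-S_b,o)$ therefore form a constant system on a small
ball around $e$. On the intersection of this ball with $E^0$, lifting
loops maps this constant system onto the system $\pitil(b,y)$, by
$(F_2)$. Hence the latter has trivial monodromy there.
\end{proof}

\section{Moving loops into the diagonal}\label{loops}

\subsection{A transversal line}

Let $Z=A-U$. It meets each fibre $A_m$ of $A\to M$ in a cone.

For $\xi\in P$, let $\hat\xi$ be the scheme-theoretic intersection of $X$
with the line spanned by $\xi$; this is the base scheme of $V_\xi$. The
Segre variety is cut out by quadrics, and each of its lines lies in a
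fibre of one of its two projections. So $\hat\xi=\xi$ unless $\xi$ lies
on one of the cubics, in which case $\hat\xi$ has length $3$. As
$\hat\xi$ is curvilinear, two general sections $s,t\in V_\xi$ generate
its ideal near $\hat\xi$. By Bertini's theorem their other common zeros
are simple and avoid any given curve. It follows that $A_m\not\subset Z$
for $m=(\xi,u)$, unless $\xi$ lies on a cubic and $u$ vanishes at the
third point of $\hat\xi$. These exceptions have codimension $2$ in $M$,
so \emph{$(F_3)$ applies to $U\to M$}.

\begin{lem}\label{line}
Let $m$ be a general point of the divisor $x_1=x_2$ of $M$, and let $\ell$
be a general affine line in $A_m$. At every point of $\ell\cap Z$, the
set $Z$ is a smooth hypersurface of $A$ transversal to $\ell$.
\end{lem}

\begin{proof}
Let $F$ be a component of $Z\cap D$ which has codimension one in $D$ and
dominates the divisor $x_1=x_2$ of $M$; the line $\ell$ misses all other
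components. By generic smoothness and Bertini's theorem, it is enough to
find one point of $F$ at which $Z$ is a smooth hypersurface transversal
to $D$.

Suppose first that $s,t,u$ have a common zero $z$ at every point of $F$.
Note that $z\ne x_1$. In the part of $D$ where $\hat\xi=\xi$, the locus
where such a zero exists is irreducible. Indeed, $z$ is not a base point
of $V_\xi$, so the tuples $(\xi,z,s,t,u)$ form an open subset of a vector
bundle over the irreducible variety of pairs $(\xi,z)$. Hence $F$ is the
closure of this locus. Choose such a $\xi$ and general $s,t\in V_\xi$, so
that $x_1,x_3,\dots,x_n$ are distinct. Choose $u$ vanishing at $x_3$ and
at none of the others. Near this point of $F$, the points $x_3,\dots,x_n$
are holomorphic functions of $(s,t)$, and $Z$ is given by $u(x_3)=0$.
Varying $u$ alone shows that $Z$ is smooth and transversal to $D$.

Otherwise the general point of $F$ lies over $B$. There $x_1=x_2$ and two
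of $x_3,\dots,x_n$ coincide, so $f_b^{-1}(o)$ has at most $n-2$ points. By
$(*)$ the image of $F$ in $B$ has codimension $2$, so by
Corollary~\ref{codim3} some point of $F$ has $b\in B^0$. At this point
$o$ must be a node of $S_b$, with two distinct double points $x_1=x_2$
and, say, $x_3=x_4$ above it. Take coordinates $(v,w)$ at $x_3$ in which
$f_b=(v,w^2)$. For nearby $(s,t)$, the part of the scheme $s=t=0$ near
$x_3$ has length two and is embedded in $\C$ by $w$. So $Z$ is locally
the zero set of the holomorphic function
\[
\delta=(w(x_3)-w(x_4))^2 .
\]
On the triples $(s-\lambda u,\,t-\mu u,\,u)$ we have $\delta=4w(x_3)^2$.
As a function of $(\lambda:\mu:1)$, this is a reduced equation of the
branch of $S_b$ belonging to $x_3$. Now let $(\lambda:\mu:1)$ move along
the branch belonging to $x_1$, and let $\xi$ be the double point above it.
This is an arc in $D$, on which $\delta$ has a simple zero because the two
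branches are transversal.
\end{proof}

\begin{prop}\label{deform}
Consider a loop in $U$, based at a point of $U\cap D$, whose image under
$(u(x_1),u(x_2))$ is null-homotopic in $L^\times\times L^\times$. It is
homotopic in $U$, with fixed base point, to a loop in $U\cap D$.
\end{prop}

\begin{proof}
The map $(u(x_1),u(x_2))$ makes the part $x_1\ne x_2$ of $M$ a bundle of
affine spaces over the part $x_1\neq x_2$ of $L^\times\times L^\times$,
whose complement has codimension $2$. By $(F_1)$ it therefore induces an
isomorphism $\pi_1(M)\cong H^2$. So we must show that the kernel of
$\pi_1(U)\to\pi_1(M)$ lies in the image of $\pi_1(U\cap D)$. Since
$U\cap D$ is connected, we may use any base point in it.

Take $\ell\subset A_m\subset D$ as in Lemma~\ref{line}, with direction
vector outside the cone $Z\cap A_m$. Move it slightly to a line
$\ell'\subset A_{m'}$. The intersections with $Z$ remain transversal, and
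by the choice of direction no new ones come in from infinity. So the
punctured lines $\ell'-Z$ form a trivial family, and their fundamental
groups all have the same image in $\pi_1(U)$. For general $m'$ and
$\ell'$ this image is the whole kernel, by $(F_2)$ and $(F_3)$. Hence the
same is true for $\ell-Z\subset U\cap D$.
\end{proof}

\subsection{The kernel of $\rho$}

Choose a base point $y_0\in\XA$ whose only coincidence is $x_1=x_2$, and
write $\pitil=\pitil(b_0,y_0)$. Let $N$ be the image of $\ker\rho$ in
$\pi_1(\XG)\subset\pitil$.

\begin{prop}\label{central}
$N$ is central in $\pitil$.
\end{prop}

\begin{proof}
Every element of $\pitil$ is represented by a path in $\XA$, and $r$ is
$S_n$-equivariant, so $N$ is normal in $\pitil$. As the conjugates of
$\tau$ generate $\pitil$, it suffices to show that $N$ commutes with
$\tau$.

Let $Y'\subset\XA$ be the Zariski open set where there is no coincidence
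other than, possibly, $x_1=x_2$. For $y\in Y'$ lying over
$(\lambda:\mu:1)$, put
\[
j(y)=(\xi,\ s_0-\lambda u_0,\ t_0-\mu u_0,\ u_0;\ x_3,\dots,x_n)\in E^0 .
\]
Here $\xi$ is the pair $(x_1,x_2)$ if $x_1\ne x_2$, and the double point
of the fibre otherwise. The local form $(v,w^2)$ shows that $j$ is
continuous.

By $(F_1)$, an element of $\ker\rho$ is represented by a loop $\gamma$ in
$Y'$. Along $j(\gamma)$ the net does not change, so the surface $Y_b=\XG$
stays fixed while its base point runs through $\gamma$. The monodromy of
$j(\gamma)$ on $\pitil$ is therefore conjugation by $\gamma$.

Since $\rho(\gamma)=1$, Proposition~\ref{deform} deforms the image of
$j(\gamma)$ in $U$ into $U\cap D$. By $(F_1)$ we can deform it further into
the part of $U\cap D$ over $B^0$. Lifting the homotopy to $E$, we find
that $j(\gamma)$ is homotopic in $E$ to a loop in $E^0$ along which
$x_1=x_2$. Along this loop the pair $((1\,2),\text{constant path})$ is a
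continuous section of the local system, so the monodromy fixes $\tau$. By
Proposition~\ref{extend}, conjugation by $\gamma$ fixes $\tau$.
\end{proof}

\section{The fundamental group of the Galois cover}\label{final}

\subsection{The image of $\rho$}

Write $\Lambda=\pi_1(X)=\Lambda_1\oplus\Lambda_2$, where
$\Lambda_k\cong\Z^2$ comes from the $k$-th factor. The group $H$ is the
central extension
\[
1\longrightarrow\sg{c}\longrightarrow H\longrightarrow\Lambda
\longrightarrow1
\]
with class $c_1(L)$, where $c$ is the loop in a fibre of $L^\times$ and has
infinite order. With a suitable orientation of $c$, the commutator of
lifts of $a,a'\in\Lambda$ is $c^{\omega(a,a')}$, where $\omega$ is
$c_1(L)$ viewed as an alternating form. In our case $\Lambda_1$ and
$\Lambda_2$ are orthogonal, and on each of them $\omega$ is three times
the determinant.

\begin{lem}\label{image}
The image of $\pi_1(\XG)$ in $\pi_1(X^n)=\Lambda^n$ is the group of vectors
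whose entries have sum zero. The same holds for $\pi_1(\XA)$.
\end{lem}

\begin{proof}
The composition of the universal covering $\C^2\to X$ with $f$ restricts to
a connected covering of $\CP^2-S$. Its fibre is a union of $n$ cosets of
$\Lambda$, and its monodromy commutes with $\Lambda$. A meridian acts as an
involution which interchanges two cosets and fixes the others pointwise.
Choose $n-1$ meridians whose transpositions form a tree. Choose an origin
in one coset and carry it along the tree to the others.

The monodromy group is now a subgroup of $\Lambda^n\rtimes S_n$ containing
$S_n$. Each meridian is the product of a transposition and a vector with
two entries $a,-a$ and zeros elsewhere. Let $\Lambda'$ be generated by the
elements $a$ which occur. Then the monodromy group is generated by $S_n$
and the vectors of sum zero in $(\Lambda')^n$. It is transitive, so
$\Lambda'=\Lambda$. Finally, by $(F_1)$ both images in the statement are
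equal to the intersection of the monodromy group with $\Lambda^n$.
\end{proof}

Let $G\subset H^n$ be the image of $\rho$. For $k=1,2$ let $G_k$ consist of
the elements of $G$ lying over $\Lambda_k^n$.

\begin{cor}\label{product}
We have $G=G_1G_2$, $[G_1,G_2]=1$, and
\[
[G_1,G_1]=[G_2,G_2]=\sg{c^3}^n .
\]
\end{cor}

\begin{proof}
The first equality follows from Lemma~\ref{image}. The description of
$\omega$ gives the second, and also $[G_k,G_k]\subseteq\sg{c^3}^n$. For
the reverse inclusion we use a device from \cite{ATV} and \cite{Li}. Let
$a,a'$ be a basis of $\Lambda_k$ with $\omega(a,a')=3$. Elements of $G_k$
lying over $(a,-a,0,0,\dots,0)$ and $(a',0,-a',0,\dots,0)$ have commutator
$(c^3,1,\dots,1)$. The same works in every coordinate.
\end{proof}

\subsection{The nilpotency class}

\begin{thm}\label{main}
The group $\pi=\pi_1(\XG)$ is nilpotent of class exactly $2$.
\end{thm}

\begin{proof}
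The group $\pi/N$ is a quotient of $G$. Let $P_k\subset\pi$ be the
preimage of the image of $G_k$. By Corollary~\ref{product},
\[
\pi=P_1P_2,\qquad [P_1,P_2]\subseteq N,\qquad [P_1,P_1]N=[P_2,P_2]N .
\]
Call the last group $J$. Since $N$ is central (Proposition~\ref{central}),
the three subgroups lemma shows that $[P_1,P_1]$ commutes with $P_2$, and
that $[P_2,P_2]$ commutes with $P_1$. Thus $J$ commutes with both $P_1$ and
$P_2$, so it is central. As $\pi/J$ is abelian, the class is at most $2$.

It remains to see that $\pi$ is not abelian. Let $\C^\times$ act diagonally
on $(L^\times)^n$. The map $\XA\to(L^\times)^n/\C^\times$ induced by $r$
extends to $\XG$: one may replace $u_0$ by $s_0$ or $t_0$, since their
ratios are constant on the fibres of $f$. So $\rho$ induces a homomorphism
\[
\pi\longrightarrow H^n/\sg{(c,\dots,c)} .
\]
By Corollary~\ref{product} the image of $[\pi,\pi]$ contains
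$(c^3,1,\dots,1)$, which is non-trivial in this quotient.
\end{proof}

\subsection{The affine cover}

The affine statement \cite[Theorem 5.9]{ATV} is corrected in the same way.

\begin{cor}
The group $\pi_1(\XA)$ is nilpotent of class exactly $2$.
\end{cor}

\begin{proof}
The loop around the line at infinity is central in $\pi_1(\C^2-S)$ (see the
proof of \cite[Lemma 2.3]{ADKY}). So its lift $p$ generates the kernel of
$\pi_1(\XA)\to\pi_1(\XG)$. Since $\rho(p)=(c,\dots,c)^{\pm1}$ has infinite
order, Proposition~\ref{central} gives
\[
[\pi_1(\XA),\ker\rho]\subseteq\sg{p}\cap\ker\rho=1 .
\]
Thus $\pi_1(\XA)$ is a central extension of the non-abelian group $G$, and
the first paragraph of the proof of Theorem~\ref{main} applies to it.
\end{proof}

\begin{rem}\label{error}
In \cite{ATV}, $\pi_1(\XA)$ is identified with the kernel $K$ of an
epimorphism $K^*\to\Z^{10}$. By Remarks 5.6 and 5.8 there, the
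abelianization of $K^*$ has rank $61$, and $[K,K]=[K^*,K^*]$. So the
abelianization of $K$ has rank $51$. But Lemma~\ref{image}, which does not
depend on Sections \ref{monodromy} and~\ref{loops}, shows that
$\pi_1(\XA)$ maps onto $\Z^{68}$. Hence $K$ is not this group.

The discrepancy is visible in the relation $[4,1]=c^{-2}7^2$ of
\cite[\S4.4]{ATV}, where $1,4,7$ are names of generators of the group that
plays the role of our $H$. The factor $7^2$ lowers the rank of the
abelianization of that group from $4$ to $3$, in agreement with
$51=3\cdot17$ and $68=4\cdot 17$. The same factor is what raises its class
to $3$. We have not traced the step of the calculation at which it enters.
\end{rem}

\end{document}
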